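\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathbf m}
\newcommand{\cc}{\mathbf c}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title[Hardy-Sobolev-Maz'ya inequalities in arbitrary rank]{A factorization theorem and Hardy-Sobolev-Maz'ya inequalities on bounded symmetric domains of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yang proved a factorization theorem for products of Geller's operators on the complex ball, deduced higher order Hardy-Sobolev-Maz'ya inequalities, and raised the problem of higher rank. We solve this problem for all irreducible Hermitian symmetric spaces of noncompact type. First, on a bounded symmetric domain of rank $r$ and complex dimension $n$, we construct explicit Geller operators of order $2r$ and prove the factorization theorem for them. These operators are not elliptic when $r\ge2$. Next, we prove the Hardy-Sobolev-Maz'ya inequality for a product of $k$ such operators, with the best Hardy constant and for every weight, and we find the exact range of the Sobolev exponent. It is $2<p\le 2n/\sum_i(n_i-k)_+$, where $(n_1,\dots,n_r)$ is the half-sum of the positive roots, and the endpoint fails precisely when $k$ is one of the $n_i$. We also find the exact range for Poincar\'e-Sobolev inequalities of fractional order. The proofs use Fourier restriction to determinantal varieties and the Kunze-Stein phenomenon on Levi subgroups.
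\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal R=\sum_j z_j\partial/\partial z_j$. Up to a factor and a relabelling of the parameters, the operators of Geller \cite{Ge} on the unit ball of $\C^n$ are
\begin{equation}\label{geller}
\GG_{\nu,\mu}=(\mathcal R+\nu)(\overline{\mathcal R}+\mu)-\sum_{j=1}^n\frac{\partial^2}{\partial z_j\partial\bar z_j},\qquad \nu,\mu\in\R .
\end{equation}
In the notation of \cite{LY} this is $-\Delta'_{-\mu,-\nu}$, and the Laplace-Beltrami operator of the complex hyperbolic space is $\Delta_{\mathbb B}=-4(1-|z|^2)\GG_{0,0}$. In this paper we define these operators on every irreducible bounded symmetric domain and determine which Hardy-Sobolev-Maz'ya inequalities they satisfy.

\subsection{Hardy-Sobolev-Maz'ya inequalities in rank one}

Maz'ya \cite{Maz} showed that a Sobolev term can be added to the sharp Hardy inequality on a half space. Lu and Yang extended this to higher order derivatives, first on real hyperbolic spaces \cite{LY0} and then on complex hyperbolic spaces. In the ball model their result is the following \cite[Theorems 1.3 and 1.5]{LY}.

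\begin{theorem}[Lu and Yang]\label{thLY}
Let $a\in\R$ and let $k\ge1$ be an integer. Put $h=1-|z|^2$, $\nu=(n+a-k)/2$, $c_j=a-k+2j-2$ and $\mathcal Q=\prod_{j=1}^k\GG_{\nu+k-j,\,\nu+j-1}$. Then
\[
\mathcal Q(h^{-\nu}f)=4^{-k}h^{-\nu-k}\prod_{j=1}^k(-\Delta_{\mathbb B}-n^2+c_j^2)f .
\]
If $k<n$ and $2<p\le 2n/(n-k)$, there is $C>0$ such that all test functions $u$ on the ball satisfy
\[
\int \bar u\,\mathcal Qu\,\frac{dz}{h^{1-a}}-\prod_{j=1}^k\frac{c_j^2}{4}\int\frac{|u|^2}{h^{k+1-a}}\,dz\ge C\Big(\int|u|^ph^{\nu p-n-1}dz\Big)^{2/p}.
\]
\end{theorem}

Flynn, Lu and Yang \cite{FLY} treated the remaining spaces of rank one. More recently, Li \cite{Li} studied sharp constants, extremals and stability for second order Geller operators on the Siegel domain of rank one. The extension of the Hardy-Sobolev-Maz'ya inequalities to higher rank is posed as a problem at the end of the introduction of \cite{LY}.

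In arbitrary rank, Poincar\'e-Sobolev and related inequalities are known for functions of the Laplace-Beltrami operator; see Cowling, Giulini and Meda \cite{CGM}, Bhowmik and Pusti \cite{BP}, and Kassymov, Kumar and Ruzhansky \cite{KKR}. We shall see that in higher rank the factorization theorem leads to invariant operators which are neither functions of the Laplacian nor elliptic.

\subsection{Bounded symmetric domains of arbitrary rank}

Let $D=G/K\subset Z=\C^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with rank $r$ and characteristic multiplicities $d$ and $b$ (see Section \ref{s2}). Put
\[
n_i=1+b+d(r-i),\qquad 1\le i\le r,\qquad\text{so that}\quad n_1+\dots+n_r=n .
\]
The Jordan triple determinant of $D$ has the form
\begin{equation}\label{hexp}
h(z,w)=\sum_{l=0}^r(-1)^lm_l(z,w)=\sum_I\epsilon_IP_I(z)\overline{P_I(w)},\qquad \epsilon_I=(-1)^{\deg P_I}.
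\end{equation}
Here $m_l$ has bidegree $(l,l)$ in $(z,\bar w)$, and the $P_I$ are linearly independent homogeneous polynomials whose span is translation invariant. We write $h$ for $h(z,z)$. For the $r\times m$ matrices with $zz^*<1$, where $r\le m$, one has $d=2$, $b=m-r$, $h(z,w)=\det(1-zw^*)$, and the $P_I$ are the minors of $z$.

Define the holomorphic differential operator $m_l(y,\partial)$ by $m_l(y,\partial)e^{(z|w)}=m_l(y,w)e^{(z|w)}$. For $x\in Z$ and $\nu\in\R$ set, with all coefficients written to the left of the derivatives,
\begin{equation}\label{defB}
B_x^\nu=\sum_{l=0}^r\ \prod_{i=l}^{r-1}\Big(\nu-\frac{id}2\Big)\,m_l(z-x,\partial)=\sum_I\epsilon_IP_I(x)A_I^\nu .
\end{equation}
The second equality is an expansion in $x$, and it defines the operators $A_I^\nu$. The \emph{Geller operators} of $D$ are
\begin{equation}\label{defG}
\GG_{\nu,\mu}=\sum_I\epsilon_I\,A_I^\nu\,\overline{A_I^\mu},\qquad\text{where }\overline Au=\overline{A\bar u}.
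\end{equation}
They have order $2r$ and polynomial coefficients. For the ball, $B_x^\nu=\nu+\mathcal R-\sum x_j\partial_j$, and \eqref{defG} is \eqref{geller}.

The invariant differential operators on $D$ correspond to the symmetric polynomials in $\lambda_1^2,\dots,\lambda_r^2$, where $\lambda\in\R^r$ is the spectral variable. We denote by $\DD_c$ the one with symbol $\prod_{i=1}^r(\lambda_i^2+c^2)$. For the ball, $\DD_c=-\Delta_{\mathbb B}-n^2+c^2$. Given $a\in\R$ and an integer $k\ge1$, let
\begin{equation}\label{defQ}
\nu=\frac{n_1+a-k}{2},\qquad c_j=a-k+2j-2,\qquad \mathcal Q=\prod_{j=1}^k\GG_{\nu+k-j,\,\nu+j-1},
\end{equation}
with $j$ increasing from left to right. Our first result is the factorization theorem.

\begin{theorem}\label{thF}
For all $a\in\R$, $k\ge1$ and $f\in C^\infty(D)$,
\[
\mathcal Q(h^{-\nu}f)=4^{-rk}h^{-\nu-k}\prod_{j=1}^k\DD_{c_j}f .
\]
\end{theorem}

Let $s>0$. We call an exponent $p$ \emph{$s$-admissible} if $2<p<\infty$ and
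\begin{equation}\label{adm}
\frac{2n}{p}\ge\sum_{i=1}^r(n_i-s)_+,\qquad\text{with strict inequality if } s\in\{n_1,\dots,n_r\}.
\end{equation}
Norms on $D$ refer to the invariant measure $dV=h^{-n_1-1}dz$. Our second result is a Poincar\'e-Sobolev inequality. For $r=1$ it gives \cite[Theorem 1.4]{LY}.

\begin{theorem}\label{thPS}
Let $0<\alpha<3$, $\beta>-\alpha$, $\zeta>0$ and $1\le p<\infty$. There is a constant $C$ such that
\[
\|f\|_p\le C\|\DD_\zeta^{\beta/4}\DD_0^{\alpha/4}f\|_2\qquad\text{for all } f\in C_0^\infty(D)
\]
if and only if $p$ is $\frac{\alpha+\beta}2$-admissible.
\end{theorem}

The main result of the paper is the following.

\begin{theorem}\label{thHSM}
Let $D$ be any irreducible bounded symmetric domain, and let $a\in\R$, $k\ge1$ and $1\le p<\infty$. There is $C>0$ such that
\begin{equation}\label{HSM}
\begin{split}
\int_D\bar u\,\mathcal Qu\,\frac{dz}{h^{1-a}}&-\prod_{j=1}^k\Big(\frac{c_j^2}{4}\Big)^{r}\int_D\frac{|u|^2}{h^{k+1-a}}\,dz\\
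&\ge C\Big(\int_D|u|^ph^{\nu p-n_1-1}dz\Big)^{2/p}
\end{split}
\end{equation}
for all $u\in C_0^\infty(D)$ if and only if $p$ is $k$-admissible. The constant in the Hardy term cannot be increased, even with $C=0$.
\end{theorem}

For $r=1$, Theorems \ref{thF} and \ref{thHSM} contain Theorem \ref{thLY}. The Siegel domain model is discussed in Remark \ref{siegel}.

As an example, take the $r\times r$ matrices with $r\ge 2$, $k=1$ and $a=0$. Then $\nu=r-1$ and $B_x^\nu=\det(z-x)\det(\partial)$. Laplace's expansion gives $\mathcal Q=(-1)^rh\det(\partial)\det(\bar\partial)$. Thus
\[
\int_D\Big|\det\Big(\frac{\partial}{\partial z_{ij}}\Big)u\Big|^2dz-\frac1{4^r}\int_D\frac{|u|^2\,dz}{\det(1-zz^*)^2}\ge C\Big(\int_D|u|^ph^{(r-1)p-2r}dz\Big)^{2/p}
\]
holds exactly for $2<p<2r/(r-1)$.

We add three comments.

First, for $r\ge2$ the range \eqref{adm} cannot be reached by comparison with a function of the Laplacian. The symbol of $\prod_j\DD_{c_j}$ grows at most like $|\lambda|^{2k}$ on the coordinate axes, and it vanishes on them if some $c_j$ is zero. For $k<n$ such a comparison therefore gives at best $p\le2n/(n-k)$, which is a strictly smaller range. By Theorem \ref{thHSM}, if $k\le b$ one reaches $p=2n/(n-rk)$, the exponent of an elliptic operator of order $2rk$. If $k>b$ this exponent fails, and the critical exponent is decided near the walls of the Weyl chamber. It is thus outside the regular regime of Marshall's $L^p$ bounds for joint eigenfunctions \cite{Mar}.

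Second, several of our tools have antecedents. The symbol in Theorem \ref{thF} is computed from the formula of Berezin and of Unterberger and Upmeier \cite{UU}. The underlying identity relating $h^\nu$ and $h^{\nu+1}$ is of Bernstein-Sato type; see Zhang \cite{Zh}. For Jordan algebras, covariant operators akin to \eqref{defG} were constructed by Ben Sa\"\i d, Clerc and Koufany \cite{BCK}. The degree bound in Lemma \ref{lemN} is closely related to the description of Shimura's operators by Sahi and Zhang \cite{SZ}. Lemma \ref{lemST} follows the method of Stein, Tomas and Strichartz \cite{Str}. The functional equation used there goes back to Stein \cite{St} for square matrices; see Brennecken \cite{Br} for general multiplicities. The use of the Kunze-Stein phenomenon at the bottom of the spectrum comes from \cite{CGM,LY}.

Third, we do not treat symmetric spaces that are not Hermitian, and we do not determine the best value of $C$ in \eqref{HSM}.

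Section \ref{s2} collects the facts that we quote. Theorem \ref{thF} is proved in Section \ref{s3}. Section \ref{s4} proves a Sobolev inequality for a constant coefficient model on $Z$. In Section \ref{s5} we transfer it to $D$ and prove an estimate near the walls. Theorems \ref{thPS} and \ref{thHSM} are proved in Section \ref{s6}.

\section{Notations and preliminaries}\label{s2}

We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. The exponent conjugate to $p$ is $p'$. We put
\[
q=\frac nr=1+b+\frac{d(r-1)}2,\qquad \theta_j=\frac{jd}2,\qquad \Gamma_\Omega(\nu)=\prod_{j=0}^{r-1}\Gamma(\nu-\theta_j),
\]
and $[\nu]=\prod_{j=0}^{r-1}(\nu-\theta_j)=\Gamma_\Omega(\nu+1)/\Gamma_\Omega(\nu)$.

\subsection{Bounded symmetric domains}
References for this subsection are \cite{Lo,FK,FKb}. Let $G$ be the identity component of the automorphism group of $D$, and $K$ the stabilizer of $0$. The space $Z$ is a Jordan triple with a frame $e_1,\dots,e_r$. Each $\xi\in Z$ equals $\kappa\sum t_ie_i$ with $\kappa\in K$ and unique singular values $t_1(\xi)\ge\dots\ge t_r(\xi)\ge0$. The $K$-invariant inner product satisfies $(\xi|\xi)=\sum t_i^2$, and the map $\xi\mapsto t(\xi)$ is $1$-Lipschitz. One has $D=\{t_1<1\}$ and $h(\xi,\xi)=\prod(1-t_i^2)$. In particular $m_l(\xi,\xi)\sim(t_1\cdots t_l)^2$.

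Let $V_j$ be the manifold of elements of rank $j$. Its Riemannian measure $dS_j$ is given in polar coordinates by
\begin{equation}\label{polar}
dS_j=C\prod_{i\le j}t_i^{2b+1+2d(r-j)}\prod_{i<l\le j}(t_i^2-t_l^2)^d\,dt\,d\kappa .
\end{equation}
For $j=r$ this is Lebesgue measure.

For $\gamma\in G$ let $J_\gamma=(\det\gamma')^{1/(n_1+1)}$. Then
\begin{equation}\label{hrules}
h(\gamma z,\gamma w)=J_\gamma(z)h(z,w)\overline{J_\gamma(w)},\qquad h(z+y,w)=h(z,w)h(y,w^z).
\end{equation}
Here $w^z$ is the quasi-inverse. It is rational in $w$, and $w^z=w+O(|w|^2)$.

The polynomials on $Z$ split into pairwise inequivalent irreducible $K$-modules $\PP_\m$, indexed by partitions $\m=(\m_1,\dots,\m_r)$. Let $K_\m$ be the reproducing kernel of $\PP_\m$ for the Fock inner product, and let $(\nu)_\m=\prod_i(\nu-\theta_{i-1})_{\m_i}$. The expansions of Faraut and Kor\'anyi \cite{FK} are
\begin{equation}\label{FK}
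e^{(z|w)}=\sum_\m K_\m(z,w),\qquad h(z,w)^{-\nu}=\sum_\m(\nu)_\m K_\m(z,w).
\end{equation}
Taking $\nu=-1$ shows that $m_l$ is a positive multiple of $K_{(1^l)}$, which gives \eqref{hexp}.

Let $\PP^k$ be the span of the products $P_{I_1}\cdots P_{I_k}$. This is the range of the positive kernel $h(z,-w)^k$. Hence \eqref{FK} with $\nu=-k$ gives
\begin{equation}\label{Pk}
\PP^k=\bigoplus_{\m_1\le k}\PP_\m .
\end{equation}
By \eqref{hrules}, $\PP^1$ is invariant under translations. So each $\PP^k$ is stable under differentiation.

We also need the Gauss decomposition. Let $1\le j<r$ and $e=e_1+\dots+e_j$, and let $Z=Z_2\oplus Z_1\oplus Z_0$ be the orthogonal Peirce decomposition for $e$. The triple $Z_0$ has rank $r-j$ and the same $d$ and $b$. The minor $\Delta_j(\xi)=m_j(\xi,e)$ depends only on $\xi_2$. Where it is not zero there is a rational function $\Upsilon(\xi_2,\xi_1)\in Z_0$ such that $\eta=\xi_0-\Upsilon(\xi_2,\xi_1)$ satisfies
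\begin{equation}\label{schur}
\xi-\eta\in V_j,\qquad m_{j+l}(\xi,e+e')=\Delta_j(\xi)\,m_l(\eta,e')
\end{equation}
for every tripotent $e'\in Z_0$ of rank $l$. Indeed, a Frobenius transformation fixes $Z_0$, preserves the rank and these minors, and carries $\xi_2+\eta$ to $\xi$. For matrices, $\eta$ is the Schur complement.

\subsection{Helgason-Fourier transform}
We refer to \cite{He}. Let $G=KAN$, and identify the Lie algebra of $A$ with $\R^r$ so that $\exp(H)0=\sum\tanh(H_i)e_i$. The positive roots are $H_i\pm H_j$ $(i<j)$, $2H_i$ and $H_i$, with multiplicities $d$, $1$ and $2b$. Thus $\rho=(n_1,\dots,n_r)$. For $u\in C_0^\infty(D)$ put
\[
\tilde u(\lambda,\kappa)=\int_{\R^r}\!\int_Nu(\kappa\,\mathsf n\exp(H)0)\,e^{-(i\lambda+\rho)\cdot H}d\mathsf n\,dH,\quad F_u(\lambda)=\int_K|\tilde u(\lambda,\kappa)|^2d\kappa .
\]
The function $F_u$ is invariant under the Weyl group. The Plancherel formula reads $\|u\|_2^2=C\int F_u|\cc|^{-2}d\lambda$, where
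\begin{equation}\label{cfun}
|\cc(\lambda)|^{-2}\sim\prod_i\lambda_i^2(1+|\lambda_i|)^{2b-1}\prod_{i<j}\prod_{\pm}(\lambda_i\pm\lambda_j)^2(1+|\lambda_i\pm\lambda_j|)^{d-2}.
\end{equation}
For a Weyl invariant function $M$, we write $M(\Lambda)$ for the operator with symbol $M$. Let
\[
\omega(\lambda)=\prod_i(1+\lambda_i^2),\qquad \|u\|_{\mathcal H^s}=\|\omega^{s/2}(\Lambda)u\|_2 .
\]
Test functions are dense in the corresponding Hilbert space $\mathcal H^s$.

On every symmetric space of noncompact type, the Kunze-Stein phenomenon \cite{Co} gives
\begin{equation}\label{KS}
\sup_{\lambda\text{ real}}F_u(\lambda)\lesssim\|u\|_{p'}^2,\qquad 1\le p'<2 .
\end{equation}
Finally, for $\nu>n_1$ the spherical transform of $h^\nu$ is \cite{UU}
\begin{equation}\label{UU}
\widetilde{h^\nu}(\lambda)=\frac{\pi^n}{\Gamma_\Omega(\nu)^{2}}\prod_{j=1}^r\Big|\Gamma\Big(\nu-\frac{n_1}2+\frac{i\lambda_j}2\Big)\Big|^2 .
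\end{equation}

\subsection{Riesz measures and Kummer's formula}
Let $\Omega$ be the symmetric cone of rank $r$ and Peirce constant $d$, and let $\phi_\m$ be its spherical polynomials, normalized to equal $1$ at the identity. Then $K_\m(\xi,\xi)$ is a constant multiple of $\phi_\m(t_1^2,\dots,t_r^2)$ \cite{FK}.

For $\operatorname{Re}\tau>\theta_{r-1}$ and for $\tau=\theta_j$, $1\le j<r$, the Riesz distribution of order $\tau$ is a measure on $\overline\Omega$. It assigns to $e^{-\operatorname{tr}y}\phi_\m(y)$ the integral $(\tau)_\m$. The density of the nonzero eigenvalues is, in the two cases, a constant multiple of
\[
\prod_{i\le r}y_i^{\tau-1-\theta_{r-1}}\prod_{i<l\le r}|y_i-y_l|^d,\qquad\text{or}\qquad
\prod_{i\le j}y_i^{(r-j+1)d/2-1}\prod_{i<l\le j}|y_i-y_l|^d ;
\]
see \cite[Chapter VII]{FKb} and \cite{La}. By \eqref{polar}, the substitution $y_i=t_i^2$ turns these measures into the $K$-invariant measures
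\begin{equation}\label{sigma}
d\sigma_\tau=\frac{\Gamma_\Omega(q)}{\pi^n\Gamma_\Omega(\tau)}\,m_r(\xi,\xi)^{\tau-q}d\xi,\qquad d\sigma_{\theta_j}=C_j\,m_j(\xi,\xi)^{\theta_j-q}dS_j
\end{equation}
on $Z$, with $C_j>0$. Note that $\sigma_q$ is Lebesgue measure divided by $\pi^n$. Schur's lemma therefore shows that $\int|P|^2e^{-|\xi|^2}d\sigma_\tau$ is $(\tau)_\m/(q)_\m$ times the squared Fock norm of $P\in\PP_\m$, and that different $\PP_\m$ are orthogonal. Hence the Gaussians $\psi_{x,w}(\xi)=e^{-|\xi|^2+(\xi|w)+(x|\xi)}$ satisfy
\begin{equation}\label{1F1}
\int\psi_{x,w}\,d\sigma_\tau=\mathcal F(\tau;x,w):=\sum_\m\frac{(\tau)_\m}{(q)_\m}K_\m(x,w).
\end{equation}
For $x=w$ the series is the confluent hypergeometric function ${}_1F_1(\tau;q;\cdot)$ of $\Omega$ \cite[Chapter XV]{FKb}. Kummer's transformation and polarization give, for all $\tau\in\C$,
\begin{equation}\label{kummer}
\mathcal F(\tau;x,w)=e^{(x|w)}\mathcal F(q-\tau;-x,w).
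\end{equation}

\section{A factorization theorem in arbitrary rank: Proof of Theorem \ref{thF}}\label{s3}

For a polynomial $P$, define the holomorphic operator $\partial_P$ by $\partial_Pe^{(z|w)}=\overline{P(w)}e^{(z|w)}$. Expanding $h(z+y,w)^{-\nu}$ in $y$ by \eqref{hrules} and \eqref{FK}, we get
\begin{equation}\label{dP}
\partial_P\,h(z,w)^{-\nu}=(\nu)_\m\,\overline{P(w^z)}\,h(z,w)^{-\nu},\qquad P\in\PP_\m .
\end{equation}
Suppose $\nu>n_1$. Then no $(\nu)_\m$ vanishes. So by \eqref{dP} the functions $h(\cdot,w)^{-\nu}$, $w\in D$, span the holomorphic jets of every order at every point of $D$. It follows that a differential operator is determined by its action on the products $h(z,w)^{-\nu}h(x,z)^{-\nu}$. The operator identities below are polynomial in the parameters, so we may assume that these are large.

\begin{lemma}\label{lemB}
For $x,w\in D$, $\gamma\in G$ and holomorphic $F$,
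\begin{align}
B_x^\nu\,h(z,w)^{-\nu}&=[\nu]\,h(x,w)\,h(z,w)^{-\nu-1},\label{B1}\\
B_x^\nu\big(J_\gamma^\nu\,F\circ\gamma\big)&=J_\gamma(x)^{-1}J_\gamma^{\nu+1}\,(B_{\gamma x}^\nu F)\circ\gamma,\label{B2}\\
\GG_{\nu,\mu}\big(h(z,w)^{-\nu}\,\overline{F(z)}\big)&=[\nu]\,h(z,w)^{-\nu-1}\,\overline{B_w^\mu F(z)} .\label{B3}
\end{align}
Moreover, for fixed $x$ the operators $B_x^\mu$, $\mu\in\R$, commute.
\end{lemma}

\begin{proof}
We have $(\nu)_{(1^l)}\prod_{i=l}^{r-1}(\nu-\theta_i)=[\nu]$. So by \eqref{dP} the left side of \eqref{B1} equals
\[
[\nu]\,h(z,w)^{-\nu}\sum_lm_l(z-x,w^z)=[\nu]\,h(z,w)^{-\nu}h(x-z,w^z).
\]
Now \eqref{B1} follows from \eqref{hrules}. It suffices to check \eqref{B2} for $F=h(\cdot,\gamma w)^{-\nu}$, and there it follows from \eqref{B1} and \eqref{hrules}.

Comparing the coefficients of $P_I(x)$ in \eqref{B1} gives
\[
A_I^\nu h(z,w)^{-\nu}=[\nu]\,\overline{P_I(w)}\,h(z,w)^{-\nu-1}.
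\]
Inserting this in \eqref{defG} proves \eqref{B3}.

Finally, $B_x^\mu$ is the translate of $B_0^\mu$ by $x$. The operator $B_0^\mu$ commutes with $K$, so it acts by a scalar on each $\PP_\m$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lemk1}
For every $\nu\in\R$ we have $h^{\nu+1}\,\GG_{\nu,\nu}\,h^{-\nu}=4^{-r}\DD_{2\nu-n_1}$.
\end{lemma}

\begin{proof}
Denote the operator on the left by $\mathcal E$, and put
\[
\Phi_{x,w}(z)=\frac{h(z,z)h(x,w)}{h(z,w)h(x,z)} .
\]
By \eqref{B3} and \eqref{B1}, $\mathcal E\Phi_{x,w}^\nu=[\nu]^2\Phi_{x,w}^{\nu+1}$. These equations determine $\mathcal E$. Since $\Phi_{\gamma x,\gamma w}\circ\gamma=\Phi_{x,w}$, the operator $\mathcal E$ commutes with $G$.

For $x=w=0$ we obtain $\mathcal Eh^\nu=[\nu]^2h^{\nu+1}$. All invariant derivatives of $h^\nu$ are $O(h^\nu)$, so for large $\nu$ we may take spherical transforms. By \eqref{UU}, the symbol of $\mathcal E$ is $\prod_j|\nu-n_1/2+i\lambda_j/2|^2$, as claimed.
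\end{proof}

\begin{proof}[Proof of Theorem \ref{thF}]
Iterating \eqref{B3}, we find
\[
\GG_{\nu+k-1,\mu_k}\cdots\GG_{\nu,\mu_1}\big(h(z,w)^{-\nu}\overline F\big)=\prod_{j=0}^{k-1}[\nu+j]\cdot h(z,w)^{-\nu-k}\,\overline{B_w^{\mu_k}\cdots B_w^{\mu_1}F}.
\]
The right side is symmetric in $\mu_1,\dots,\mu_k$. Hence so is the operator on the left. Reversing the order of the second indices in \eqref{defQ} gives
\[
\mathcal Q=\GG_{\nu+k-1,\nu+k-1}\cdots\GG_{\nu+1,\nu+1}\,\GG_{\nu,\nu}.
\]
It remains to apply Lemma \ref{lemk1} to each factor and to note that $2(\nu+j-1)-n_1=c_j$.
\end{proof}

\begin{remark}\label{siegel}
The Cayley transform $\mathcal C$ of $D$ onto its Siegel domain lies in the complexification of $G$ \cite{KW}. By analytic continuation in $\gamma$, both \eqref{B2} and the invariance of $\PP^1$ under $P\mapsto J_\gamma^{-1}P\circ\gamma$ hold for $\gamma=\mathcal C$. Define a new basis of $\PP^1$ by $P_I'\circ\mathcal C=J_{\mathcal C}P_I$, and use it in the last sums of \eqref{hexp} and \eqref{defB} and in \eqref{defG}. On the diagonal, the new function $h$ is a multiple of the determinant of the cone-valued defining function of the Siegel domain. Formula \eqref{B2} carries \eqref{B3} and Lemma \ref{lemk1} to this model. So Theorems \ref{thF} and \ref{thHSM} hold there in the same form.
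\end{remark}

\section{Fourier restriction estimates and the flat model}\label{s4}

On $Z$ we use Lebesgue measure and the unitary Fourier transform $\hat f(\xi)=\pi^{-n}\int f(z)e^{-2i\operatorname{Re}(z|\xi)}dz$. The flat counterpart of $\mathcal H^s$ is the space $W^s$ with norm
\[
\|v\|_{W^s}^2=\int_Zh(\xi,-\xi)^s|\hat v(\xi)|^2d\xi,\qquad h(\xi,-\xi)=\prod_i(1+t_i(\xi)^2).
\]
We shall prove that $W^s\subset L^p$ for $s$-admissible $p$. Throughout this section $\theta=2q/p$.

\subsection{Restriction to the elements of a given rank}

\begin{lemma}\label{lemST}
If $\theta\in\{\theta_1,\dots,\theta_{r-1}\}$ or $\theta_{r-1}<\theta<q$, then
\[
\int|\hat f|^2d\sigma_\theta\lesssim\|f\|_{p'}^2,\qquad f\in L^1\cap L^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the span of the translates of the Gaussian whose Fourier transform is $e^{-|\xi|^2/2}$. By Wiener's theorem it is dense in $L^1\cap L^2$. For $f,g\in\mathcal V$, the product $\hat f\,\overline{\hat g}$ is a finite combination of the functions $\psi_{x,w}$. Thus \eqref{1F1} continues $T_\tau(f,g)=\int\hat f\,\overline{\hat g}\,d\sigma_\tau$ to an entire function of $\tau$, which agrees with this integral also at $\tau=\theta_j$.

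This entire function is $O(e^{C|\tau|})$. Indeed, $|(\tau)_\m|\le(|\tau|+2q)_\m$ and $(q)_\m\ge\prod\m_i!$. So by the Cauchy-Schwarz inequality the series in \eqref{1F1} is dominated by \eqref{FK} with $\nu=|\tau|+2q$, evaluated at small multiples of $x$ and $w$.

If $\operatorname{Re}\tau=q$, then $\sigma_\tau$ has a density bounded by $Ce^{C|\tau|}$. Hence
\[
|T_\tau(f,g)|\le Ce^{C|\tau|}\|f\|_2\|g\|_2 .
\]
Next, $\widehat{\psi_{x,w}}=e^{(x|w)}\psi_{-ix,iw}$. So \eqref{kummer} says that $T_\tau(f,g)$ is the integral of the Fourier transform of $\hat f\,\overline{\hat g}$ against $\sigma_{q-\tau}$. If $\operatorname{Re}\tau=0$, this gives
\[
|T_\tau(f,g)|\le Ce^{C|\tau|}\|f\|_1\|g\|_1 .
\]

We now apply Stein's three lines argument to $e^{\tau^2}T_\tau$. For a simple function $f$, that argument involves only finitely many indicator functions. Replace each of them by an element of $\mathcal V$ close to it in $L^1\cap L^2$. We obtain $f_j\in\mathcal V$ with $f_j\to f$ in $L^1$ and $\limsup T_\theta(f_j,f_j)\lesssim\|f\|_{p'}^2$. Since $\sigma_\theta\ge0$ and $\hat f_j\to\hat f$ uniformly, Fatou's lemma proves the estimate for simple $f$, and then for all $f\in L^1\cap L^2$.
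\end{proof}

\subsection{Estimates on boxes of singular values}
For $R_1\ge\dots\ge R_r\ge R_{r+1}=1$, let $Q_R=\{\xi:t_i(\xi)\le R_i\text{ for all }i\}$. Put
\[
S_l=n_1+\dots+n_l,\qquad E_l(\theta)=\max\{l(q-\theta),\ S_l-r\theta\}.
\]

\begin{lemma}\label{lembox}
For $0\le\theta\le q$,
\begin{equation}\label{box}
\int_{Q_R}|\hat f|^2d\xi\lesssim\prod_{l=1}^r\Big(\frac{R_l}{R_{l+1}}\Big)^{2E_l(\theta)}\|f\|_{p'}^2 .
\end{equation}
\end{lemma}

\begin{proof}
A direct computation gives $S_l-r\theta_l=l(q-\theta_l)$. So for $l<r$ the function $E_l$ equals $S_l-r\theta$ on $[0,\theta_l]$ and $l(q-\theta)$ on $[\theta_l,q]$. Also $E_r=r(q-\theta)$. By the Riesz-Thorin theorem it suffices to treat $\theta=q$, which is Plancherel's theorem, and $\theta=\theta_j$ with $0\le j<r$. In the latter case \eqref{box} reads
\begin{equation}\label{boxj}
\int_{Q_R}|\hat f|^2d\xi\lesssim\prod_{i\le j}R_i^{2(q-\theta_j)}\prod_{i>j}R_i^{2n_i}\ \|f\|_{p'}^2 .
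\end{equation}
For $j=0$ this holds because the density in \eqref{polar} for Lebesgue measure is at most $C\prod t_i^{2n_i-1}$.

Let $j\ge1$. The $K$-translates of $\Delta_j$ span $\PP_{(1^j)}$. Hence, for a small $\varepsilon>0$, finitely many $K$-translates of the set
\[
U=\{\xi:\ |\Delta_j(\xi)|^2>\varepsilon\,m_j(\xi,\xi)\}
\]
cover almost all of $Z$. So it is enough to integrate over $Q_R\cap U$.

Let $\xi\in Q_R\cap U$ and write $\xi=\xi'+\eta$ as in \eqref{schur}. Choose for $e'$ the sum of the first $l$ members of a frame of $Z_0$ which diagonalizes $\eta$. The Cauchy-Schwarz inequality for the kernel $m_{j+l}$ gives
\[
t_1(\eta)\cdots t_l(\eta)\le\frac{m_{j+l}(\xi,\xi)^{1/2}}{|\Delta_j(\xi)|}\lesssim t_{j+1}(\xi)\cdots t_{j+l}(\xi),\qquad 1\le l\le r-j .
\]
Thus $\eta$ lies in the set $Y\subset Z_0$ on which $t_1\cdots t_l\le CR_{j+1}\cdots R_{j+l}$ for all $l$. In the variables $u_l=t_1\cdots t_l$, and with $n_{r+1}=0$, Lebesgue measure on $Z_0$ is bounded by a multiple of
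\[
\prod_iu_i^{2(n_{j+i}-n_{j+i+1})}\frac{du_i}{u_i}\,d\kappa .
\]
All the exponents are positive, so $|Y|\lesssim\prod_{i>j}R_i^{2n_i}$.

The case $l=1$ also shows that $|\eta|\lesssim R_{j+1}$. Hence $t_i(\xi')\lesssim R_i$ for $i\le j$, and $m_j(\xi',\xi')\lesssim\prod_{i\le j}R_i^2$. The change of variables $\xi\mapsto(\xi_2,\xi_1,\eta)$ preserves Lebesgue measure. On the graph of $\Upsilon$, which is contained in $V_j$, we have $d\xi_2\,d\xi_1\le dS_j$. Using \eqref{sigma}, we obtain
\[
\int_{Q_R\cap U}|\hat f|^2d\xi\lesssim\prod_{i\le j}R_i^{2(q-\theta_j)}\int_Y\int|\hat f(\xi'+\eta)|^2d\sigma_{\theta_j}(\xi')\,d\eta .
\]
Lemma \ref{lemST}, applied to the modulations of $f$, now gives \eqref{boxj}.
\end{proof}

\subsection{The Sobolev inequality on $Z$}

\begin{proposition}\label{flat}
If $p$ is $s$-admissible, then $\|v\|_p\lesssim\|v\|_{W^s}$.
\end{proposition}

\begin{proof}
Put $\delta_l=ls-S_l+r\theta$ for $1\le l\le r$, and recall that $r\theta=2n/p$. The maximum of $S_l-ls$ over $0\le l\le r$ is $\sum(n_i-s)_+$. It is attained only once unless $s\in\{n_1,\dots,n_r\}$. So \eqref{adm} implies that all $\delta_l\ge0$ and that at most one of them is zero.

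Suppose first that $\delta_r=0$. Then $s=q-\theta$ and $s<n_r$. Since $q-n_r=\theta_{r-1}$, we have $\theta>\theta_{r-1}$. Lemma \ref{lemST} gives $\int|\hat f|^2m_r(\xi,\xi)^{-s}d\xi\lesssim\|f\|_{p'}^2$. The proposition follows by duality, because $m_r(\xi,\xi)\le h(\xi,-\xi)$.

Suppose next that $\delta_r>0$, that is, $q-\theta<s$. Then $E_l(\theta)\le ls$ for all $l$, and the inequality is strict except possibly for one index $l_0$. Decompose $v=\sum v_R$, where $\hat v_R$ is the restriction of $\hat v$ to the set on which each $R_i$ is the least power of $2$ with $R_i\ge\max\{1,t_i(\xi)\}$. Write $R_l/R_{l+1}=2^{k_l}$. On this set $h(\xi,-\xi)\sim\prod_l2^{2lk_l}$. The dual of \eqref{box} gives, for some $\varepsilon>0$,
\[
\|v_R\|_p\lesssim2^{-\varepsilon\sum_{l\ne l_0}k_l}\|v_R\|_{W^s}.
\]
Fix the $k_l$ with $l\ne l_0$. The spectrum of $v_R$ lies in $\{1+|\xi|\sim R_1\}$, and $R_1$ doubles when $k_{l_0}$ increases by one. Since $2<p<\infty$, the Littlewood-Paley inequality yields
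\[
\Big\|\sum_{k_{l_0}}v_R\Big\|_p\lesssim\Big(\sum_{k_{l_0}}\|v_R\|_p^2\Big)^{1/2}\lesssim2^{-\varepsilon\sum_{l\ne l_0}k_l}\|v\|_{W^s}.
\]
Summing over the remaining $k_l$ completes the proof.
\end{proof}

\section{Estimates on the symmetric domain}\label{s5}

Fix a maximal $1$-separated set $\{z_i\}$ for the invariant metric. Fix also a measurable partition $D=\bigcup U_i$ with $U_i$ contained in the geodesic ball $B(z_i,1)$.

\subsection{Transfer of the flat inequality}
Let $\mathcal M$ be the span over $C^\infty(D)$ of the operators $\partial_P$, $P\in\PP^1$. Let $\mathcal N^k$ be the span over $C^\infty(D)$ of the operators $\partial_P\overline{\partial_{P'}}$ with $P,P'\in\PP^k$. Since the $\PP^k$ are stable under differentiation, Leibniz' rule shows that these spaces are stable under multiplication by smooth functions on either side. It also shows that $\mathcal N^k$ is spanned by the products, in any order, of $k$ elements of $\mathcal M$ and $k$ elements of $\overline{\mathcal M}$.

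\begin{lemma}\label{lemN}
The space $\mathcal N^k$ is stable under conjugation by $G$. The symbol of every $G$-invariant operator in $\mathcal N^k$ is $O(\omega(\lambda)^k)$.
\end{lemma}

\begin{proof}
Fix $\nu>n_1$ and $z\in D$. The operator $B_x^\nu$ at $z$ is polynomial in $z-x$, and its homogeneous parts are nonzero multiples of the $m_l(z-x,\partial)$. Hence the $B_x^\nu$, $x\in D$, span $\mathcal M$ at every point. By \eqref{B2} their conjugates under $G$ lie in $\mathcal M$. So $\mathcal M$ is stable under $G$, and therefore so is $\mathcal N^k$.

An invariant operator in $\mathcal N^k$ is determined by its value at $0$, which is a $K$-invariant element of $\overline{\PP^k}\otimes\PP^k$. By \eqref{Pk} and Schur's lemma, such operators form a space of dimension at most $\binom{r+k}{k}$.

By Lemma \ref{lemk1}, $\DD_c\in\mathcal N^1$ for all $c$. So $\mathcal N^1$ contains the $r+1$ operators whose symbols are the elementary symmetric functions of $\lambda_1^2,\dots,\lambda_r^2$, the constant $1$ included. Their $k$-fold products give $\binom{r+k}{k}$ linearly independent invariant elements of $\mathcal N^k$, which must form a basis. Each of them has symbol $O(\omega^k)$.
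\end{proof}

\begin{proposition}\label{curved}
If $p$ is $s$-admissible, then $\|f\|_p\lesssim\|f\|_{\mathcal H^s}$ on $D$.
\end{proposition}

\begin{proof}
Take $\chi\in C_0^\infty(D)$ equal to $1$ on $B(0,2)$. For an integer $k\ge1$ and $f\in C_0^\infty(D)$, \eqref{hexp} gives
\[
\|\chi f\|_{W^k}^2=\sum_{I_1,\dots,I_k}\int|\partial_{P_{I_1}\cdots P_{I_k}}(\chi f)|^2dz=\int_D\bar f\,\mathcal A_0f\,dV,
\]
where $\mathcal A_0\in\mathcal N^k$ has compactly supported coefficients. Integrate the conjugates of $\mathcal A_0$ with respect to Haar measure on $G$. Near each point only a compact part of $G$ contributes, and the result is an invariant operator in $\mathcal N^k$. By Lemma \ref{lemN},
\begin{equation}\label{loc}
\int_G\|\chi\cdot(f\circ\gamma)\|_{W^s}^2\,d\gamma\lesssim\|f\|_{\mathcal H^s}^2
\end{equation}
for $s=k$. It is clear for $s=0$. Both $W^s$ and $\mathcal H^s$ are the domains of the powers of a positive self-adjoint operator. So complex interpolation gives \eqref{loc} for all $s\ge0$.

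Since $p\ge2$, Proposition \ref{flat} and \eqref{loc} imply
\[
\|f\|_p^2\le\sum_i\|f\|_{L^p(U_i)}^2\lesssim\int_D\|f\|_{L^p(B(z,2))}^2\,dV(z)\lesssim\|f\|_{\mathcal H^s}^2 .\qedhere
\]
\end{proof}

\subsection{An estimate near the walls}
The symbols in Theorems \ref{thPS} and \ref{thHSM} may vanish on the unbounded walls $\lambda_i=0$. We handle this by applying \eqref{KS} on Levi subgroups. Put
\[
\|u\|_{\ell^{p'}L^2}=\Big(\sum_i\|u\|_{L^2(U_i)}^{p'}\Big)^{1/p'} .
\]

\begin{lemma}\label{wall}
Let $1\le p'<2$ and $0<\alpha<3$. For $u\in C_0^\infty(D)$,
\[
\int_{\R^r}F_u(\lambda)\prod_{i=1}^r(1+|\lambda_i|^{-\alpha})\,|\cc(\lambda)|^{-2}d\lambda\lesssim\|u\|_{\ell^{p'}L^2}^2 .
\]
\end{lemma}

\begin{proof}
The chamber $\lambda_1\ge\dots\ge\lambda_r\ge0$ is covered by the sets
\[
\Sigma_l=\{\lambda:\ \lambda_i\ge r-l+1\text{ for }i\le l,\quad\lambda_j\le r-l\text{ for }j>l\},\qquad 0\le l\le r .
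\]
To see this, take the largest $l$ with $\lambda_l\ge r-l+1$, or $l=0$ if there is none. On $\Sigma_r$ the Plancherel formula suffices. Fix $l<r$ and write $\lambda=(\lambda',\lambda'')\in\R^l\times\R^{r-l}$.

Consider the standard parabolic subgroup whose Levi factor has the roots that involve only $H_{l+1},\dots,H_r$. Let $N_l$ be its unipotent radical, and $X_l\subset D$ the associated symmetric space of rank $r-l$, with $\cc$-function $\cc_l$. Every point of $D$ is uniquely of the form $\mathsf n\exp(H')y$ with $\mathsf n\in N_l$, $H'\in\R^l\times\{0\}$ and $y\in X_l$. The map sending this point to $y$ is a Riemannian submersion. For $\kappa\in K$, define a function on $X_l$ by
\[
u_{\lambda',\kappa}(y)=\int_{\R^l}\int_{N_l}u(\kappa\,\mathsf n\exp(H')y)\,e^{-(i\lambda'+\rho)\cdot H'}d\mathsf n\,dH' .
\]
By Fubini's theorem,
\begin{equation}\label{stages}
F_u(\lambda',\lambda'')=\int_KF_{u_{\lambda',\kappa}}(\lambda'')\,d\kappa .
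\end{equation}
If $u$ is supported in a ball of $D$, then each $u_{\lambda',\kappa}$ is supported in a ball of $X_l$ with the same radius.

Let $\psi$ be the spherical transform of a radial test function on $X_l$, chosen so that $|\psi|\ge1/2$ on $[0,r]^{r-l}$. For $\lambda'\in[1,\infty)^l$ put
\begin{align*}
\Psi_{\lambda'}(\lambda'')&=\psi(\lambda'')\prod_{i\le l<j}\Big(1-\frac{\lambda_j^2}{\lambda_i^2}\Big),\\
\varpi(\lambda')&=\prod_{i\le l}\lambda_i^{2b+1+2d(r-l)}\prod_{i<j\le l}\prod_\pm(\lambda_i\pm\lambda_j)^2(1+|\lambda_i\pm\lambda_j|)^{d-2}.
\end{align*}
The quotients $(1+|\lambda_i\pm\lambda_j|)/(1+|\lambda_i|)$ and their reciprocals are at most $1+|\lambda_j|$, and $\psi$ decreases rapidly. So \eqref{cfun} gives
\begin{equation}\label{dom}
\varpi(\lambda')\,|\Psi_{\lambda'}(\lambda'')|^2\,|\cc_l(\lambda'')|^{-2}\lesssim|\cc(\lambda)|^{-2}.
\end{equation}

Let $Tu(\lambda',\kappa)=\Psi_{\lambda'}(\Lambda)u_{\lambda',\kappa}$, and use the measure $\varpi\,d\lambda'd\kappa$ on $[1,\infty)^l\times K$. By \eqref{stages}, \eqref{dom} and the Plancherel formulas of $X_l$ and $D$, the operator $T$ is bounded from $\ell^2L^2$ to $L^2(L^2(X_l))$.

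The operator $\Psi_{\lambda'}(\Lambda)$ is convolution with a fixed test function followed by a differential operator. So if $u$ is supported in one set $U_i$, then every $Tu(\lambda',\kappa)$ is supported in a ball of fixed radius. Its $L^1$ norm is then bounded by a multiple of its $L^2$ norm. Hence $T$ is also bounded from $\ell^1L^2$ to $L^2(L^1(X_l))$. By interpolation of mixed norms, it is bounded from $\ell^{p'}L^2$ to $L^2(L^{p'}(X_l))$.

Now apply \eqref{KS} on $X_l$ to $Tu(\lambda',\kappa)$ and use \eqref{stages}. Uniformly in $\lambda''$,
\[
\int_{[1,\infty)^l}F_u(\lambda',\lambda'')\,|\Psi_{\lambda'}(\lambda'')|^2\,\varpi(\lambda')\,d\lambda'\lesssim\|u\|_{\ell^{p'}L^2}^2 .
\]
On $\Sigma_l$ we have $|\Psi_{\lambda'}(\lambda'')|\gtrsim1$ and
\[
\prod_i(1+\lambda_i^{-\alpha})\,|\cc(\lambda)|^{-2}\lesssim\varpi(\lambda')\prod_{j>l}\lambda_j^{2-\alpha}.
\]
The last product is integrable on $[0,r]^{r-l}$ because $\alpha<3$. Integration in $\lambda''$ finishes the proof.
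\end{proof}

\section{Proofs of Theorems \ref{thPS} and \ref{thHSM}}\label{s6}

Both theorems follow from one statement about multipliers.

\begin{proposition}\label{mult}
Let $s>0$, $0<\alpha<3$ and $1\le p<\infty$. Let $M$ be a continuous Weyl invariant function with $M(0)=0$ and
\begin{equation}\label{Mb}
\prod_i|\lambda_i|^\alpha(1+\lambda_i^2)^{s-\alpha/2}\lesssim M(\lambda)\lesssim\omega(\lambda)^s .
\end{equation}
Then $\|f\|_p^2\lesssim\langle M(\Lambda)f,f\rangle$ holds on $C_0^\infty(D)$ if and only if $p$ is $s$-admissible.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} Let $\phi$ be the convolution of $(1+t^2)^{-s/2}$ with a nonzero, nonnegative, even Schwartz function whose Fourier transform has compact support. Then $\phi$ is entire of exponential type, and $\phi(t)\sim(1+t^2)^{-s/2}$ on $\R$. Let $L$ be the operator on $D$ with symbol $\prod_i\phi(\lambda_i)$. By Proposition \ref{curved} and duality, $L$ maps $L^{p'}$ to $L^2$. By the Paley-Wiener theorem \cite{He}, it preserves $C_0^\infty(D)$ and enlarges supports by at most a fixed distance $\ell$. Hence, for $g\in C_0^\infty(D)$,
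\[
\|Lg\|_{L^2(U_i)}\lesssim\|g\|_{L^{p'}(B(z_i,\ell+2))},\qquad\text{and so}\qquad\|Lg\|_{\ell^{p'}L^2}\lesssim\|g\|_{p'} .
\]
By \eqref{Mb}, $M^{-1}\lesssim\prod_i\phi(\lambda_i)^2(1+|\lambda_i|^{-\alpha})$. Lemma \ref{wall} with $u=Lg$ gives
\[
\int M^{-1}F_g\,|\cc|^{-2}d\lambda\lesssim\|g\|_{p'}^2 .
\]
By the Plancherel formula and the Cauchy-Schwarz inequality,
\[
|\langle f,g\rangle|^2\lesssim\langle M(\Lambda)f,f\rangle\,\|g\|_{p'}^2 .
\]
Taking the supremum over $g$ proves the inequality.

\emph{Necessity.} The inequality fails for $p=2$, because $M$ is continuous and $M(0)=0$. For $p<2$, let $f$ be a sum of $m$ disjoint translates of one test function. Then $\|f\|_p^2\sim m^{2/p}$. On the other hand, $\langle M(\Lambda)f,f\rangle\lesssim\langle\DD_1^kf,f\rangle\sim m$ for any integer $k\ge s$. So the inequality fails again.

Suppose that it holds for some $p>2$. Then $\mathcal H^s\subset L^p$, and by duality
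\[
\int\omega^{-s}F_g\,|\cc|^{-2}d\lambda\lesssim\|g\|_{p'}^2 .
\]
For large $R$, take a bump function $g\ge0$ with integral $1$, supported in $B(0,\varepsilon/R)$, and with $\|g\|_{p'}\sim R^{2n/p}$. If $\varepsilon$ is small and fixed, then $F_g\gtrsim1$ on $[0,R]^r$. We integrate over the set given by
\[
\lambda_i\in\begin{cases}[4^{-i}R,\ 2\cdot4^{-i}R]&\text{if }n_i>s,\\ [1,\ 4^{-r}R]&\text{if }n_i=s,\\ [4^{-i},\ 2\cdot4^{-i}]&\text{if }n_i<s.\end{cases}
\]
On this set $\lambda_i\ge2\lambda_{i+1}$ and $\lambda_r\ge 4^{-r}$. So \eqref{cfun} gives $\omega^{-s}|\cc|^{-2}\sim\prod_i\lambda_i^{2(n_i-s)-1}$. We conclude that
\[
R^{2\sum_i(n_i-s)_+}\lesssim R^{4n/p},
\]
with an additional factor $\log R$ on the left if $s\in\{n_1,\dots,n_r\}$. Letting $R\to\infty$ gives \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thPS}]
Apply Proposition \ref{mult} with $s=(\alpha+\beta)/2$ and $M(\lambda)=\prod_i|\lambda_i|^\alpha(\lambda_i^2+\zeta^2)^{\beta/2}$.
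\end{proof}

\begin{proof}[Proof of Theorem \ref{thHSM}]
Put $u=h^{-\nu}f$ and $\Pi(t)=\prod_{j=1}^k(t+c_j^2)$. Recall that $2\nu+k+1-a=n_1+1$. By Theorem \ref{thF}, the left side of \eqref{HSM} equals $4^{-rk}\langle M(\Lambda)f,f\rangle$, where
\[
M(\lambda)=\prod_{i=1}^r\Pi(\lambda_i^2)-\Pi(0)^r .
\]
The right side equals $C\|f\|_p^2$.

The polynomial $\Pi$ is monic and has nonnegative coefficients. At most one $c_j$ is zero, so $\Pi'(0)>0$. Therefore
\[
\omega(\lambda)^k\gtrsim M(\lambda)\ge\prod_i\big(\Pi(\lambda_i^2)-\Pi(0)\big)\gtrsim\prod_i\lambda_i^2(1+\lambda_i^2)^{k-1}.
\]
Proposition \ref{mult} with $\alpha=2$ and $s=k$ shows that \eqref{HSM} holds exactly for the $k$-admissible $p$. Since $M(0)=0$, the infimum of $\langle M(\Lambda)f,f\rangle/\|f\|_2^2$ is zero. Hence the Hardy constant cannot be increased.
\end{proof}

\end{document}
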